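\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theoremABC}{Theorem}
\renewcommand{\thetheoremABC}{\Alph{theoremABC}}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{assumption}[defi]{Assumption}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\red}{/\!\!/}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\qk}{\mathfrak{q}}
\newcommand{\Es}{\mathsf{E}}
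\newcommand{\bHF}{\mathbf{HF}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\gr}{\operatorname{gr}}

\title[A completion theorem for equivariant Floer homology]{Polynomial equivariant Lagrangian Floer homology and a completion theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To a monotone pair of $G$-Lagrangians of minimal Maslov number at least two, with $G$ a compact Lie group, we associate a finitely generated module $\bHF_G$ over $H^*(BG)[T^{\pm1}]$. The coefficient ring can be any Noetherian ring, given equivariant spin structures.

We prove a completion theorem of Atiyah-Segal type: the equivariant Lagrangian Floer homology $HF_G$ of Cazassus is the continuous dual of the completion of $\bHF_G$ at the augmentation ideal.

When $G$ acts freely on the zero level of the moment map, $\bHF_G$ is, modulo two, the Floer cohomology of the symplectic quotient. The group $HF_G$ is exactly the summand of the Floer homology of the quotient on which the quantum Kirwan classes act nilpotently. This summand can be proper, and even zero, which answers a question of Cazassus in the negative.
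\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let a compact Lie group $G$ act on a symplectic manifold $M$ with moment map $\mu$, and let $L_0,L_1\subset\mu^{-1}(0)$ be invariant Lagrangians. The reduction $M\red G$ is often singular, as it is in the Atiyah-Floer conjecture. An equivariant Floer homology of $L_0$ and $L_1$ is then expected to replace the Floer homology of $L_0/G$ and $L_1/G$. A first test of any definition is that it should give back the latter group when the reduction is smooth.

Cazassus \cite{Caz} approximates $EG$ by closed manifolds $EG_N$ and sets
\begin{equation}\label{eq:Caz}
HF_G(M;L_0,L_1)=\varinjlim_N HF\big((M\times T^*EG_N)\red G;\ L_0\times_GEG_N,\ L_1\times_GEG_N\big),
\end{equation}
where the maps $\alpha_N$ of the direct system count quilts. His main theorem constructs this group over $\zz_2$, for exact Lagrangians and for monotone ones of minimal Maslov number at least three. It also gives independence of the perturbations and an action of $H^*(BG)$. In \cite[Section 8]{Caz} he asks whether the group passes the test above.

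The following works are the closest to ours.
\begin{itemize}
\item Sampietro Christ \cite{SC} builds a version of \eqref{eq:Caz} over the Novikov ring, using a telescope completed with respect to area. He proves that it agrees with the Floer homology of a smooth reduction. His theorem concerns relatively exact Lagrangians, and he remarks that the proof adapts to monotone ones.
\item Pomerleano and Teleman \cite{PT} point out, in their work on the quantum cohomology of reductions, that one needs polynomials rather than power series in the equivariant parameters. They obtain such an ``uncompletion'' by presenting the Floer complex as a colimit of complexes that are bounded below. Our definition applies this idea to pairs of Lagrangians.
\item Floer complexes coupled to Morse theory on a base go back to Hutchings \cite{Hut}, and were used for involutions by Seidel and Smith \cite{SS}. Oancea \cite{Oan} related them to Floer theory on a total space by means of pseudo-gradients.
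\item Other Borel constructions for compact groups are given in \cite{DF,HLS,KLZ,LLL}. Lau, Leung and Li \cite{LLL} use the correspondence $\mu^{-1}(0)$ to compare equivariant and reduced Floer theories. Quantum Kirwan maps were first defined with vortices \cite{GS}.
\end{itemize}

We show that in the monotone setting \eqref{eq:Caz} is the local part, at the origin of $\operatorname{Spec}H^*(BG)$, of a finer and finitely generated invariant. This determines how the completed and uncompleted theories are related. The finer invariant passes the test, and \eqref{eq:Caz} does not.

\subsection{Outline of the construction}
For a closed free $G$-manifold $E$, we form the Floer cohomology $HF^*(E)$ of the family $E\times_G(M;L_0,L_1)$ over $E/G$. It is graded over $\zz$, and periodic under a variable $T$ of positive degree. The generators of action greater than $a$ give a group $HF_a^*(E)$ whose degrees are bounded below. We set
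\begin{equation}\label{eq:def}
\bHF^*_G(M;L_0,L_1)=\varinjlim_{a\to-\infty}\ \varprojlim_N\ HF^*_a(EG_N),
\end{equation}
with limits taken in each degree. The other order of the limits gives the dual of \eqref{eq:Caz}.

To compare the two orders, we run the Leray-Serre spectral sequence at a fixed level $a$. It lives over a Noetherian ring, so it stops at a finite page. This gives estimates that are uniform in the degree, and these survive when $a\to-\infty$. To identify the maps $\alpha_N$, we choose perturbations for which the quilts of \cite{Caz} project to Morse trajectories.

\subsection{Statement of results}
We work under Assumption~\ref{ass}: $M$ is closed, $(L_0,L_1)$ is a monotone pair of minimal Maslov number at least two, and the counts of Maslov index two discs agree. The coefficient ring $R$ is commutative and Noetherian, and the Lagrangians are equivariantly spin unless $2=0$ in $R$. Write
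\[
S=H^*(BG;R),\qquad I=H^{>0}(BG;R).
\]

\begin{theoremABC}\label{thA}
Formula \eqref{eq:def} defines a graded $S[T^{\pm1}]$-module $\bHF^*_G=\bHF^*_G(M;L_0,L_1)$. It is independent of the perturbations and of the approximation of $EG$, and is unchanged when either Lagrangian is moved by the flow of a $G$-invariant Hamiltonian. Moreover:
\begin{enumerate}
\item $\bHF_G^*$ is finitely generated over $S[T^{\pm1}]$.
\item Restriction induces an isomorphism of pro-modules
\[
\{\bHF^*_G/I^j\,\bHF^*_G\}_j\ \cong\ \{HF^*(EG_N)\}_N .
\]
\item If $R=\zz_2$ and the minimal Maslov numbers are at least three, the direct system \eqref{eq:Caz} is dual to $\{HF^*(EG_N)/(T-1)\}_N$. Hence
\[
HF_G(M;L_0,L_1)\cong\varinjlim_j\ \Hom\big(\bHF^*_G/(T-1,I^j)\bHF^*_G,\ \zz_2\big).
\]
\end{enumerate}
\end{theoremABC}

Part (2) has the form of the Atiyah-Segal theorem \cite{AS}. In the remaining statements $R=\zz_2$ and $\deg T=1$. For equal Lagrangians we obtain an equivariant form of Oh's spectral sequence.

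\begin{theoremABC}\label{thB}
If $L$ is a monotone $G$-Lagrangian of minimal Maslov number at least two, there is a spectral sequence from $H^*_G(L)[T^{\pm1}]$ to $\bHF^*_G(M;L,L)$ that stops at a finite page.
\end{theoremABC}

The next theorem computes both invariants when the reduction is smooth.

\begin{theoremABC}\label{thC}
Suppose that $G$ acts freely on $\mu^{-1}(0)$. Put $X=M\red G$ and $\bar L_i=L_i/G$.
\begin{enumerate}
\item There is an isomorphism $\kappa\colon HF^*(X;\bar L_0,\bar L_1)\to\bHF^*_G(M;L_0,L_1)$ of graded $\zz_2[T^{\pm1}]$-modules.
\item There is a degree-preserving linear map $\qk\colon S\to H^*(X)[T]$, independent of the Lagrangians, such that $c\cdot\kappa(y)=\kappa(\qk(c)*y)$. Here $*$ is the action of quantum cohomology. The map $\qk$ equals the classical map $S\to H^*_G(\mu^{-1}(0))=H^*(X)$ in degrees less than the minimal Maslov number of $L_0$.
\item If the minimal Maslov numbers are at least three, $HF_G(M;L_0,L_1)$ is isomorphic to the direct summand of the ungraded Floer homology $HF(X;\bar L_0,\bar L_1)$ on which all $\qk(c)$, $c\in I$, act nilpotently.
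\end{enumerate}
\end{theoremABC}

Part (1) is the counterpart for $\bHF_G$ of Sampietro Christ's theorem, and we follow his strategy of filtering by area. Part (3) shows that \eqref{eq:Caz} passes the test if and only if the classes $\qk(c)$, $c\in I$, act nilpotently. They need not.

\begin{theoremABC}\label{thD}
Let $n\geq3$ be odd. The following examples satisfy the monotone assumptions of \cite{Caz}, and the group acts freely on the zero level.
\begin{enumerate}
\item For $G=PU(n)$ and $L=PU(n)\subset\CP^{n^2-1}$, one has $HF_G(M;L,L)=0$, while $HF(X;\bar L,\bar L)=\zz_2$.
\item For $G=U(1)$ there is $L\subset\CP^{2n-1}$ with $\dim HF_G(M;L,L)=n$ and $\dim HF(X;\bar L,\bar L)=n^2$.
\end{enumerate}
\end{theoremABC}

So no choice of Kirwan maps can be an isomorphism for \eqref{eq:Caz}, and $\bHF_G$ is strictly finer than $HF_G$. This is consistent with the theorem of \cite{SC}. It shows that in the monotone case the completion of the telescope used there cannot be dropped.

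We do not treat the exact setting, where the actions of generators are bounded and the order of the limits plays no role. Nor do we treat pairs that are not monotone. Our $S$-action is a cap product and our Kirwan map has a single seam. We do not compare them with the quilted bimodule structure and the three-seam maps of \cite{Caz}, and Theorem~\ref{thD} does not depend on such a comparison.

\subsection{Organization of the paper}
Section~\ref{sec:alg} contains the algebra behind the completion theorem. Section~\ref{sec:morse} identifies quilts in cotangent bundles with Morse trajectories. In Section~\ref{sec:constr} we construct $\bHF_G$, and in Section~\ref{sec:comp} we compare it with \eqref{eq:Caz}, which finishes the proof of Theorem~\ref{thA}. Theorems \ref{thB}, \ref{thC} and \ref{thD} are proved in Sections~\ref{sec:self}, \ref{sec:kirwan} and \ref{sec:ex}.

\section{Towers of spectral sequences}\label{sec:alg}

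Let $EG_N$ be closed free $G$-manifolds, with equivariant embeddings $EG_N\subset EG_{N+1}$ of positive codimension and with connectivity tending to infinity. Passing to a subsequence, we assume that $EG_N$ is $N$-connected. Put $BG_N=EG_N/G$.

Let $V$ be a finitely generated graded $R[T]$-module with an action of $\pi_0(G)$. It defines a local system on $BG$, and $H^p(BG;V)\to H^p(BG_N;V)$ is an isomorphism for $p\leq N$. The following argument is Venkov's \cite{Ven}.

\begin{lemma}\label{lem:venkov}
The $S[T]$-module $H^*(BG;V)$ is Noetherian, and $S$ is a finitely generated $R$-algebra.
\end{lemma}
\begin{proof}
Embed $G$ in $U(n)$. The spectral sequence of $U(n)/G\to BG\to BU(n)$ starts from $R[c_1,\dots,c_n]\otimes H^*(U(n)/G;V)$. This is finitely generated over the Noetherian ring $R[c_1,\dots,c_n,T]$. So is the last page, and so is $H^*(BG;V)$, since the filtration is finite in each degree. The same argument with coefficients in $R$ shows that $S$ is finite over $R[c_1,\dots,c_n]$.
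\end{proof}

\begin{defi}\label{def:tower}
A \emph{Borel tower} with fiber $V$ consists of:
\begin{itemize}
\item graded $S[T]$-modules $H_N$ with finite filtrations $H_N=F^0\supset F^1\supset\cdots$ by submodules, such that $S^kF^p\subset F^{p+k}$;
\item spectral sequences of $S[T]$-modules with $\Es_2^{p,q}(N)=H^p(BG_N;V^q)$ and $\Es_\infty(N)=\gr H_N$;
\item filtered $S[T]$-linear maps $H_{N+1}\to H_N$, covered by maps of spectral sequences that are given by restriction on $\Es_2$.
\end{itemize}
\end{defi}

\begin{prop}\label{prop:tower}
A Borel tower is eventually constant in each degree. Its limit $H$ is finitely generated over $S[T]$, and restriction gives an isomorphism of pro-modules $\{H/I^jH\}_j\cong\{H_N\}_N$. The same holds for $H[T^{-1}]$ and $\{H_N[T^{-1}]\}_N$.
\end{prop}
\begin{proof}
Column $p$ of page $r+1$ depends only on columns $p-r$, $p$, $p+r$ of page $r$. By induction on $r$, the map $\Es_r^{p,*}(N')\to\Es_r^{p,*}(N)$ is an isomorphism for $N'\geq N$ and $p\leq N-r^2$. The stable values form a spectral sequence $\Es_r$ of $S[T]$-modules with $\Es_2=H^*(BG;V)$. The boundaries of the successive pages give an increasing chain of submodules of $\Es_2$. By Lemma~\ref{lem:venkov} there is thus $r_0$ with $d_r=0$ for all $r\geq r_0$.

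Put $m=N-r_0^2$. We claim that $\Es_r^{p,*}\to\Es_r^{p,*}(N)$ is an isomorphism for all $p\leq m$ and $r\geq r_0$. This holds for $r=r_0$. If it holds for $r$, the differential of $\Es_r(N)$ vanishes on the columns $p\leq m$, because their elements come from $\Es_r$. Any differential landing in these columns also starts in them. So the claim holds for $r+1$. It follows that
\[
H_{N'}/F^{m+1}\longrightarrow H_N/F^{m+1}\quad\text{is an isomorphism for all }N'\geq N.
\]

Choose $q_0$ with $V^q=0$ for $q<q_0$. In degree $k$ one has $F^pH_N=0$ for $p>k-q_0$. So the tower is eventually constant in each degree. The limit $H$ has a filtration, finite in each degree, with $\gr H=\Es_\infty$ and
\begin{equation}\label{eq:trunc}
H/F^{m+1}\cong H_N/F^{m+1}.
\end{equation}
Restriction to $H_N$ factors through $H/F^pH$ for $p>\dim BG_N$. These maps and \eqref{eq:trunc} are inverse isomorphisms between the pro-modules $\{H/F^pH\}_p$ and $\{H_N\}_N$.

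Lift finitely many bihomogeneous generators of $\Es_\infty$ to elements $y_i\in F^{p_i}H$. Since the filtration is finite in each degree,
\[
F^pH=\sum_i S^{\geq p-p_i}[T]\,y_i .
\]
In particular $H$ is finitely generated. If $S$ is generated in degrees at most $e$, then $S^{\geq je}\subset I^j$. Hence $F^{je+\max p_i}H\subset I^jH\subset F^jH$, and $\{H/F^pH\}_p\cong\{H/I^jH\}_j$.

All these maps are $T$-linear and defined in all degrees at once. We may therefore invert $T$ in them, which gives the assertions of finite generation and pro-isomorphism for $H[T^{-1}]$.
\end{proof}

Only these two assertions pass to the localization. The tower $\{H_N[T^{-1}]\}_N$ is in general not eventually constant in any degree, and its limit is the completion of $H[T^{-1}]$.

\section{Grafted lines and quilts}\label{sec:morse}

Hamiltonian vector fields are defined by $\omega(\cdot,X_H)=dH$. The strip $\rr\times[0,1]$ has coordinates $(s,t)$, and $\|\cdot\|$ is the $L^2$-norm in $t$.

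Let $Q$ be a closed Riemannian manifold. Give $T^*Q$ the form $dq\wedge dp$ and the Sasaki almost complex structure. Let $k_s$ be functions on $Q$ with $|\nabla^2k_s|\leq1$, which are Morse and independent of $s$ near each end of $\rr$. Floer's equation for $u=(q,p)$ with boundary on the zero section is
\begin{equation}\label{eq:cot}
\partial_sq-\nabla_tp+\nabla k_s(q)=0,\qquad \nabla_sp+\partial_tq=0,\qquad p(s,0)=p(s,1)=0.
\end{equation}
For any path with $p(0)=p(1)=0$ one has $\|p\|\leq\|\nabla_tp\|$. Integration by parts gives
\begin{equation}\label{eq:poinc}
\Big|\int_0^1\langle X_k,\partial_tu\rangle\Big|=\Big|\int_0^1\langle\nabla^2k\,\partial_tq,p\rangle\Big|\leq\tfrac12\|\partial_tu\|^2,
\end{equation}
and therefore
\begin{equation}\label{eq:lower}
\|\partial_tu-X_k\|\geq\|\nabla k(q)\|.
\end{equation}

Let now $F\colon Q\to Q'$ be smooth. Take functions $k_s$ on $Q$ for $s\leq0$ and $k'_s$ on $Q'$ for $s\geq0$ as above, vanishing near $s=0$. A \emph{grafted line} is a pair of negative gradient half-lines with $\gamma'(0)=F(\gamma(0))$. A \emph{conormal quilt} is a pair of solutions of \eqref{eq:cot} on the two half-strips with
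\[
q'=F(q),\qquad p=dF^*p'\qquad\text{along }s=0.
\]
The two ends of the seam are free ends, as in \cite[Section 4.6]{Caz}. The next lemma extends Floer's theorem \cite{Flo} to quilts.

\begin{lemma}\label{lem:cot}
Bounded conormal quilts of finite energy are independent of $t$ and lie in the zero sections, so they are the grafted lines. The linearized operators of the two problems have the same kernel and cokernel. The same holds for strips and flow lines, and for half-strips with boundary on the zero section and half-lines with a free endpoint.
\end{lemma}
\begin{proof}
The Liouville forms vanish on the zero sections and agree along the seam. By Stokes' theorem the total symplectic area is zero. The free ends do not contribute, since finite energy provides arbitrarily short arcs around them. By the equation, $\omega(\partial_su,\partial_tu)=\langle\partial_tu-X_k,\partial_tu\rangle$. So by \eqref{eq:poinc} the area is at least $\frac12\int\|\partial_tu\|^2ds$, summed over the two patches. Hence $\partial_tu=0$, and then $p=0$.

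At such a solution the linearization is
\[
(\xi,\eta)\longmapsto(\nabla_s\xi-\partial_t\eta+\nabla^2k_s\,\xi,\ \nabla_s\eta+\partial_t\xi),
\]
with $\eta=0$ at $t=0,1$, and with $\xi'=dF\xi$, $\eta=dF^*\eta'$ on the seam. Expand $\xi$ in the functions $\cos j\pi t$ and $\eta$ in the functions $\sin j\pi t$. The mode $j=0$ is the linearization of the grafted line. For $j\geq1$ the operator is
\[
D_j(\xi,\eta)=(\nabla_s\xi-j\pi\eta+\nabla^2k_s\,\xi,\ \nabla_s\eta-j\pi\xi).
\]
Pair this with $(\eta,\xi)$ and integrate in $s$. The boundary terms cancel because $\langle\xi,\eta\rangle$ is continuous across the seam. We get $\|D_j\zeta\|_{L^2}\geq(j\pi-\frac12)\|\zeta\|_{L^2}$. The adjoint has the same form, with the roles of the two components exchanged, and satisfies the same bound. So the sum of the $D_j$, $j\geq1$, is an isomorphism $W^{1,2}\to L^2$.

At the free ends one normally uses weighted Sobolev spaces. For a right-hand side supported away from these ends, the solutions in either setting are those of finite Dirichlet energy near them. Such right-hand sides are dense, so the kernel and cokernel are the same in both settings.

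The proof for strips is the same without the seam. Half-strips are the case where $Q'$ is a point.
\end{proof}

\section{Polynomial equivariant Floer cohomology}\label{sec:constr}

\subsection{Monotone setting}
A \emph{$G$-Lagrangian} is a closed invariant Lagrangian submanifold contained in $\mu^{-1}(0)$.

\begin{assumption}\label{ass}
The Hamiltonian $G$-manifold $M$ is closed and connected, and $L_0,L_1$ are $G$-Lagrangians such that:
\begin{enumerate}
\item For some $\tau>0$, every annulus with one boundary on $L_0$ and the other on $L_1$ has area $\tau$ times its Maslov index.
\item No disc on $L_0$ or $L_1$ has Maslov index one, and all components of $L_0$ and $L_1$ have the same count in $R$ of Maslov index two discs through a generic point.
\item Either $2=0$ in $R$, or $L_0$ and $L_1$ carry invariant orientations and equivariant spin structures.
\end{enumerate}
\end{assumption}

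Condition (1) implies that each $L_i$ is monotone, and follows from this if $M$ is simply connected. It is the usual condition bounding the energy of strips of given index, and it is also needed for the counts in \eqref{eq:Caz} to be finite. Condition (2) is the usual condition for the differential to square to zero.

We take as known the transversality, compactness, gluing and orientation theory of monotone Floer homology \cite{Oh,Sei,She}, in parametrized form \cite{Hut} and for quilts with clean free ends \cite{WW,LL,Caz}. We use it as follows.

\smallskip\noindent\textbf{Counting principle.} \emph{Suppose that the solutions with given limits and index have bounded energy and stay in a compact set. Suppose that every bubble, and every nonconstant strip at a free end, lowers the index of the remaining part by at least two. Then, for generic data, the moduli spaces of dimension zero are finite. Those of dimension one are compactified by breaking at the non-free ends and by the boundary of the parameter space.}
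\smallskip

The one exception is the space of translation-invariant strips of index two, where a bubble can be attached to a stationary strip. These contributions cancel by condition (2).

Let $\Pcal$ be the space of paths from $L_0$ to $L_1$. A \emph{grading} of a path is a homotopy class of fields of Lagrangian subspaces along it, joining $TL_0$ to $TL_1$. If $2\neq0$ in $R$ we use oriented subspaces. Graded paths form a $G$-equivariant $\zz$-covering $\widetilde\Pcal\to\Pcal$. A graded nondegenerate Hamiltonian chord $x$ has a degree $|x|\in\zz$, and a strip from $x_-$ to $x_+$ has index $|x_-|-|x_+|$. Let $T$ be the generator of the deck group that raises degrees. Its degree is $1$ if $2=0$ in $R$, and $2$ otherwise.

By condition (1) there is a function $\Acal\colon\widetilde\Pcal\to\rr$ with
\[
\Acal(x_-)-\Acal(x_+)=\int u^*\omega,\qquad \Acal(Tx)=\Acal(x)+\tau\deg T,
\]
for any strip $u$ that lifts to a path from $x_-$ to $x_+$. Averaging over $G$ preserves these properties, so we take $\Acal$ invariant. Put $\Acal_h(x)=\Acal(x)+\int_0^1h_t(x(t))\,dt$.

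The set $\Sigma$ of actions of graded constant paths is closed. It has measure zero by Sard's theorem, since it is a countable union of sets of critical values of local generating functions. We fix $a\notin\Sigma$, and an invariant compatible almost complex structure $J_M$.

\subsection{Families}
Let $E$ be a closed free $G$-manifold, $B=E/G$ and $P=E\times_GM$. A \emph{base datum} consists of a metric and a Morse-Smale function $f$ on $B$, disjoint balls around the critical points, and a connection $A$ on $E$ that is flat over these balls. A \emph{fiber datum} consists of functions $h_t$ on $P$ and fiberwise compatible almost complex structures $J_t$, both parallel over the balls.

Over a critical point $b$ we get a Floer datum on $M$. Let $CF^*(b)$ be its cochain complex, generated by graded chords and their orientation lines. Set
\[
C^*(E)=\bigoplus_{b}CF^{*-\ind b}(b).
\]
Along a negative gradient line $\gamma$, parallel transport turns the fiber datum into an $s$-dependent datum on $M$. The differential counts, modulo translation, the rigid pairs $(\gamma,u)$ with
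\begin{equation}\label{eq:family}
\partial_su+J_{\gamma(s),t}\big(\partial_tu-X_{h_{\gamma(s),t}}\big)=0,\qquad u(s,i)\in L_i .
\end{equation}
The input is at $s=+\infty$ and the output at $s=-\infty$. Writing $d^Ah$ for the horizontal derivative, one has
\begin{equation}\label{eq:energy}
0\leq\iint|\partial_su|^2=\Acal_h(x_-)-\Acal_h(x_+)+\iint d^Ah(\dot\gamma).
\end{equation}

\begin{prop}\label{prop:complex}
For generic fiber data, $C^*(E)$ is a cochain complex. If $h$ is small in $C^1$, the generators with $\Acal_h>a$ span a subcomplex $C^*_a(E)$. It is finitely generated and free over $R[T]$, and $C_a^*(E)[T^{-1}]=C^*(E)$.
\end{prop}
\begin{proof}
Over constant flow lines, transversality is that of ordinary Floer theory. A nonconstant flow line is injective and leaves the balls. So varying $h$ outside the balls gives domain-dependent perturbations of \eqref{eq:family}, which achieve transversality.

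Flow lines have bounded length, so the last term of \eqref{eq:energy} is $O(\|h\|_{C^1})$, and the energy is bounded. Bubbles lie in a single fiber and have Maslov index at least two. The counting principle gives $d^2=0$. The exceptional case only arises over a constant flow line.

Let $3\delta$ be the distance from $a$ to $\Sigma$. For small $h$, all actions of generators are within $\delta$ of $\Sigma$, and the last term of \eqref{eq:energy} is less than $\delta$ in absolute value. The differential then cannot take an action above $a$ to one below $a$.
\end{proof}

Write $HF^*(E)$ and $HF^*_a(E)$ for the cohomologies, and put $V=HF_a^*(G)$. This is the ordinary filtered Floer cohomology of $(L_0,L_1)$, a finitely generated $R[T]$-module.

\begin{remark}\label{rem:small}
Each construction below involves finitely many base data, paths of bounded total length, and a bounded number of cut-offs. As in \eqref{eq:energy}, it preserves the subcomplexes $C_a^*$ once the Hamiltonians are small enough in $C^1$. For a fixed base datum, two small fiber data are related by the continuation map that interpolates linearly between the Hamiltonians. This map is a canonical homotopy equivalence of the complexes $C^*_a$, and commutes up to homotopy with these constructions. We may therefore shrink $h$ whenever needed. No smallness uniform in $N$ will be required.
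\end{remark}

\subsection{Pullbacks and module structure}
Fix $\beta\colon\rr\to[0,1]$ vanishing on $[-2,2]$ and equal to $1$ for $|s|\geq3$.

\begin{prop}\label{prop:functor}
The group $HF^*_a(E)$ is independent of the data. It is a module over $H^*(B;R)[T]$, and a homotopy invariant contravariant functor of $E$, compatibly with the module structures. The group $\pi_0(G)$ acts on $V$, and there is a natural spectral sequence of modules
\begin{equation}\label{eq:serre}
\Es_2^{p,q}=H^p(B;V^q)\ \Longrightarrow\ HF_a^{p+q}(E).
\end{equation}
In particular $\{HF^*_a(EG_N)\}_N$ is a Borel tower.
\end{prop}
\begin{proof}
\emph{Pullbacks.} Let $F\colon E\to E'$ be equivariant. After a small homotopy of $F$, the grafted lines for $\beta f$ and $\beta f'$ are regular. The map $F$ identifies the two fibers at the graft. Let the fiber datum depend on $s\in[-3,3]$, and equal $(0,J_M)$ on $[-2,2]$. Counting solutions of \eqref{eq:family} over grafted lines gives a cochain map $F^*\colon C_a^*(E')\to C^*_a(E)$.

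A homotopy of $F$ or of the data gives a cochain homotopy. Lines with two grafts, at a distance varying from $0$ to $\infty$, give a homotopy between $F^*F'^*$ and $(F'F)^*$.

\emph{Module structure.} Represent $c\in H^k(B;R)$ by a combination of stable manifolds of a generic auxiliary Morse function. Counting parametrized solutions with $\gamma(0)$ on this cycle gives a cochain map of degree $k$. The constraint is on the base, so it persists on the principal component when bubbling occurs, and the counting principle applies. Two constraints at $\gamma(0)$ and $\gamma(\ell)$, with $\ell\in[0,\infty)$, give the module axiom. Moving the constraint across a graft gives $F^*(c\cdot x)=F^*c\cdot F^*x$.

\emph{Spectral sequence.} An element $g\in G$ maps the complex of a datum on $M$ to that of its translate. Composing with continuation gives an action of $G$ on $V$. If $g$ is close to $1$, the continuation map can be computed with a nearly constant homotopy, and it sends $gx$ to $x$. So the identity component acts trivially.

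Filter $C^*_a(E)$ by $\ind b$. The differential on $\Es_0$ is that of the fibers. The differential on $\Es_1$ is a sum of continuation maps over the rigid flow lines. Thus $\Es_1$ is the Morse complex of $B$ with coefficients in the local system $E\times_GV$, which gives \eqref{eq:serre}. In the same way, $F^*$ preserves the filtration and induces the Morse-theoretic pullback on $\Es_1$. The class $c$ raises the filtration by $k$ and induces the Morse-theoretic cup product.

Finally take $F=\mathrm{id}$ and two different data. The map $F^*$ is an isomorphism on $\Es_2$, hence a filtered isomorphism in cohomology. By the composition law these isomorphisms form a transitive system.
\end{proof}

\subsection{Construction}

\begin{proof}[Proof of Theorem~\ref{thA}, except (3)]
Put $\Hcal_a=\varprojlim_N HF^*_a(EG_N)$. If $\dim E/G\leq N$, there is an equivariant map $E\to EG_N$, unique up to equivariant homotopy. So any two approximations of $EG$ give the same $\Hcal_a$, by Proposition~\ref{prop:functor}.

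Multiplication by $T$ identifies $\Hcal_a$ with $\Hcal_{a+\tau\deg T}$. Hence the module \eqref{eq:def} equals $\Hcal_a[T^{-1}]$ for every $a\notin\Sigma$. Parts (1) and (2) now follow from Proposition~\ref{prop:tower}.

Two choices of $\Acal$ differ by a bounded amount on the finitely many components of $\Pcal$ that contain constant paths. They give cofinal filtrations, hence the same limit \eqref{eq:def}.

Moving a Lagrangian by the flow of an invariant Hamiltonian is equivalent, by the usual change of variables, to replacing $h$ by $K+h$ for an invariant Hamiltonian $K$. Since $d^AK=0$, the whole construction applies, with $\Sigma$ the set of critical values of $\Acal_K$. The continuation maps between $h$ and $K+h$ lower the action by at most $\|K\|_{C^0}+1$, independently of $E$. They commute with pullbacks and with the action of $S$, and their composites are the maps lowering $a$. So they induce inverse isomorphisms of \eqref{eq:def}.
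\end{proof}

The construction can be restricted to any invariant union of components of $\Pcal$, and condition (1) of Assumption~\ref{ass} is only needed there. For $L_0=L_1=L$, only the components of constant paths carry generators. On them the condition just says that $L$ is monotone.

\section{Symplectic homotopy quotients}\label{sec:comp}

In this section $R=\zz_2$ and the minimal Maslov numbers are at least three. We prove Theorem~\ref{thA}(3).

\subsection{Split data}
Let $M_E=(M\times T^*E)\red G$ and $L_i^E=L_i\times_GE$. On the zero level, a covector on $E$ can be written uniquely as $p-\langle\mu,A\rangle$ with $p\in T^*B$. This identifies
\[
M_E=P\times_BT^*B,\qquad\omega_E=dq\wedge dp+\omega+d\langle\mu,A\rangle,
\]
and $L_i^E$ lies in $\{p=0\}$. Let $\pi\colon M_E\to T^*B$ be the projection. The horizontal distribution of $A$ is $\omega_E$-orthogonal to the fibers. On it, $\omega_E$ equals $dq\wedge dp$ plus the pairing of $\mu$ with the curvature.

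Let $i\colon E\to E'$ be the inclusion of $EG_N$ in $EG_{N+1}$. We choose the base data inductively. Take the function $f'$ so that the grafted lines are regular and its critical points lie off $B$. Take the balls disjoint from $B$, and take $A'$ with $i^*A'=A$. The increment correspondence of \cite[Section 4.3]{Caz} is then
\begin{equation}\label{eq:Lambda}
\Lambda=\big\{\big((z,p),(i(z),p')\big)\ :\ z\in P,\ p=p'|_{TB}\big\}.
\end{equation}
The map $\alpha_N$ counts strips with a vertical seam on $\Lambda$ and two free ends.

Multiply the metric on each $B$ by a large constant, so that $|\nabla^2f|\leq1$ and the curvature term has norm at most $\frac12$. Given a fiber datum, let $J$ be the sum of $J_t$ on the fibers and the lift of the Sasaki structure. Then $\pi$ is holomorphic. In the corresponding sum of metrics,
\begin{equation}\label{eq:tame}
\omega_E(v,Jv)\geq\tfrac12|v|^2 .
\end{equation}
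Moreover $J$ is compatible with $\omega_E$ wherever $\mu=0$ or $A$ is flat. This includes all the limits of the curves below.

The Hamiltonian vector field of $f+h$ is $X_f+X_h^{\rm v}+W$. Here $X^{\rm v}_h$ is the fiberwise Hamiltonian vector field, and $W$ is the translation of the cotangent fibers by $d^Ah$. We drop the last term, and call the pair $(J,Y)$ with $Y=X_f+X_h^{\rm v}$ a \emph{split datum}. Its equation is
\begin{equation}\label{eq:JY}
\partial_su+J(\partial_tu-Y)=0 .
\end{equation}
The chords of $Y$ lie over the critical points of $f$, near which $W=0$. For quilts we use $\beta f$, $\beta f'$ and the fiber data that define $i^*$.

\begin{lemma}\label{lem:split}
The bounded finite energy strips and quilts for split data are the pairs counted by the differential of $C^*(E)$ and by $i^*$. They are regular if these pairs are.
\end{lemma}
\begin{proof}
The projection of a solution satisfies \eqref{eq:cot}. By \eqref{eq:Lambda}, the projection of a quilt is a conormal quilt. By Lemma~\ref{lem:cot} it is a flow line or a grafted line, and the fiber component then satisfies \eqref{eq:family}.

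Near the seam the projection is constant. The two fiber components are $J_M$-holomorphic there and agree along the seam, so they form a single strip. Its singularities at the free ends are removable. The same remarks apply to the linearized equation.

The linearized operator is block triangular, with the fiber operator and the operator of Lemma~\ref{lem:cot} on the diagonal. The latter is surjective, and its kernel is the tangent space to the space of lines. So surjectivity of the whole operator is equivalent to regularity of the pair $(\gamma,u)$.
\end{proof}

\subsection{Compactness}
Call a pair $(J,Y)$ on $M_E$ \emph{bounded} if $J$ and $Y$ are bounded and $J$ is uniformly tame, for the metric of \eqref{eq:tame}. Such pairs form a contractible set, by the Cayley transform. They include split data and Floer data with compactly supported Hamiltonians and bounded compatible $J$.

In \cite{Caz} the choice of $J$ at infinity only serves to confine the curves, and we form the complexes of \eqref{eq:Caz} with bounded data. Any other geometrically bounded choice gives the same counts, since it can be modified outside a large compact set without changing the curves of bounded energy.

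Consider \eqref{eq:JY} on strips and quilts, for domain-dependent bounded data. We require that, outside intervals in $s$ of bounded total length, the datum is independent of $s$ and either Hamiltonian or split. We take $h$ so small that $|d^Ah|\leq\frac14|df|$, which is possible because $d^Ah$ vanishes over the balls.

\begin{lemma}\label{lem:compact}
The counting principle applies to these equations.
\end{lemma}
\begin{proof}
\emph{Area and index.} Scaling $p$ and $p'$ to zero preserves the boundary and seam conditions. A further homotopy makes the projection to the base independent of $t$. Any continuous quilt is thus deformed to a path in the base together with a strip in $(M;L_0,L_1)$. Up to constants depending on the limits, its area and its index are those of this strip, since the index of the base operator depends only on the limits. By Assumption~\ref{ass}, the limits and the index determine the area.

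The same scaling turns a disc, a sphere, a quilted sphere or a strip at a free end into a disc in $P'$ with boundary on some $L_i^{E'}$, or into a sphere in $P'$. We view a sphere as a disc with constant boundary. Trivializing $P'$ over the disc gives a disc in $(M,L_i)$, of the same area because $\mu=0$ on $L_i$. So each nonconstant bubble has area at least $3\tau$, and lowers the index by at least three.

\emph{Energy.} Where the datum is split and independent of $s$, \eqref{eq:lower} gives $\|\nabla f\|\leq\|\partial_s(\pi u)\|$. Hence
\[
\int_0^1|\omega_E(\partial_su,W)|\,dt\leq\tfrac14\|\partial_su\|^2 .
\]
Together with \eqref{eq:tame}, this shows that the action of $f+h$ decreases at a rate of at least $\frac14\|\partial_su\|^2$. A similar inequality is immediate where the datum is Hamiltonian. On the remaining intervals, boundedness gives $|\partial_su|^2\leq C\omega_E(\partial_su,\partial_tu)+C$. Since the Hamiltonians are bounded functions, the energy is bounded in terms of the area.

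\emph{Confinement.} Fold the quilt to a half-strip in $M_E^-\times M_{E'}$, and put $r=1+|p|+|p'|$. Strips are treated in the same way. Use coordinates adapted to $B\subset B'$ and to a trivialization of $E'$. In them $\Lambda$ is an affine subspace, and the metric on each factor is uniformly equivalent to
\[
|dq|^2+|dp-\Gamma(q)p\,dq|^2+|dm|^2,
\]
where $\Gamma$ denotes the Christoffel symbols. On a ball of radius $c/r$, the coefficient $\Gamma(q)p$ varies by a bounded amount. So the metric there is uniformly equivalent to a constant one. As the symplectic form is bounded, the quadratic isoperimetric inequality holds in such balls with a uniform constant, for loops and for arcs with ends on $\Lambda$.

Over an interval in $s$ of length two, the graph of the solution has bounded area. It is holomorphic for a bounded almost complex structure that is uniformly tamed by the sum of $C\,ds\wedge dt$ and the symplectic form. By the monotonicity lemma \cite{Sik}, it has area at least $c'/r^2$ in each such ball centered on it with $r\geq2$.

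On each segment $\{s\}\times[0,1]$ the function $r$ starts at $1$. If it reaches a value $\rho$, the graph passes through the centers of at least $\rho^2/C-C$ disjoint balls, with $r^2\leq Cj$ at the $j$-th one. Since $\sum1/j$ diverges, $\rho$ is bounded.
\end{proof}

The use of a pseudo-gradient follows Oancea \cite{Oan}, and the divergent sum is in the spirit of Groman \cite{Gro}.

\begin{proof}[Proof of Theorem~\ref{thA}(3)]
For each $N$, join the Floer datum of \eqref{eq:Caz} to a split datum through bounded data. Transversality is achieved by varying $Y$ on a compact part of the domain away from the seam. By Lemma~\ref{lem:compact}, the continuation argument of \cite[Section 5]{Caz} applies. It gives homotopy equivalences between the complexes of the two data, which commute with the quilt maps up to homotopy.

By Lemma~\ref{lem:split}, the chain complex of the split datum is dual to $C^*(EG_N)/(T-1)$, and its quilt map is dual to $i^*$. This identifies the two systems. The formula for $HF_G$ follows from part (2), by setting $T=1$ and taking duals.
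\end{proof}

\section{Self-Floer cohomology and Morse cohomology}\label{sec:self}

From now on $R=\zz_2$, and minimal Maslov number two is allowed again. We need an equivariant form of Po\'zniak's computation of local Floer homology \cite{Poz}.

Suppose that $L_0\cap L_1$ is a finite disjoint union of closed $G$-manifolds $Q$, with each $Q/G$ connected. Suppose that near each $Q$ there is an equivariant symplectic identification
\begin{equation}\label{eq:model}
(M;L_0,L_1)\cong(T^*Q\times\cc^d;\ 0_Q\times\rr^d,\ 0_Q\times i\rr^d),
\end{equation}
where $G$ acts trivially on $\cc^d$. The gradings of the origin in $\cc^d$ give invariant lifts of $Q$ to $\widetilde\Pcal$. Each lift has an action and a degree, and $\Sigma$ is discrete. For $\sigma\in\Sigma$, the \emph{window} at $\sigma$ is the complex $C^*_{\sigma-\delta}(E)/C^*_{\sigma+\delta}(E)$ with $\delta$ small.

\begin{lemma}\label{lem:window}
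For suitable data, the window at $\sigma$ is a sum of Morse cochain complexes of the manifolds $E\times_GQ$. There is one summand for each lift of action $\sigma$, shifted by its degree. Pullbacks and the action of $H^*(B)$ induce the corresponding Morse-theoretic operations.
\end{lemma}
\begin{proof}
Near $Q$, let $J_M$ be the sum of the Sasaki structure of an invariant metric and the standard structure. Let $k$ be a function on $E\times_GQ$, parallel and fiberwise Morse over the balls. Let $h$ be a cut-off of $\epsilon k$.

By \eqref{eq:energy}, the solutions counted in the window have energy $O(\epsilon)$. By the mean value inequality, each path $u(s,\cdot)$ is short when $\epsilon$ is small. So $u$ stays in the model of a single $Q$, in the region where $h=\epsilon k$.

The $\cc^d$-component is a finite energy holomorphic strip with boundary on $\rr^d$ and $i\rr^d$. It therefore vanishes, and its linearized operator is invertible. By Lemma~\ref{lem:cot}, the $T^*Q$-component is independent of $t$. Thus $(\gamma,u)$ is a flow line in $E\times_GQ$ of the sum of the horizontal lift of $-\nabla f$ and the fiberwise gradient $-\epsilon\nabla k$. For small $\epsilon$ this is a pseudo-gradient of $f+\epsilon k$, and it is Morse-Smale for generic $k$.

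The solutions in the window are then regular, by Lemma~\ref{lem:cot}. So their counts do not change when we perturb the data slightly to make all other solutions regular. The same argument applies over grafted lines and with constraints on the base. By periodicity there are only finitely many windows to consider.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thB}]
An equivariant Weinstein neighborhood gives \eqref{eq:model} with $d=0$. Normalize $\Acal$ to vanish on constant paths with their constant grading. Then $\Sigma=\tau\zz$, and we take $a=-\tau/2$. By Lemma~\ref{lem:window}, $C^*_a(E)/TC_a^*(E)$ computes $H^*(E\times_GL)$. The towers are eventually constant in each degree, so in the limit we obtain an exact sequence
\[
\cdots\to\Hcal_a^{k-1}\xrightarrow{\ T\ }\Hcal_a^k\to H^k_G(L)\to\Hcal_a^k\xrightarrow{\ T\ }\cdots .
\]
The required spectral sequence is its Bockstein spectral sequence. Since $\Hcal_a$ is Noetherian, its $T$-torsion is killed by a single power of $T$. So the sequence stops at a finite page, with limit $\Hcal_a[T^{-1}]$ as a graded $\zz_2[T^{\pm1}]$-module.
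\end{proof}

\section{Relations with the symplectic quotient}\label{sec:kirwan}

Suppose that $G$ acts freely on $Z=\mu^{-1}(0)$, so that $0$ is a regular value. The manifold $Z$ is connected \cite{Kir}. We also view it as a $G$-Lagrangian in $M\times X^-$, where $G$ acts on the first factor. Along $Z$ one has $TM\cong TX\oplus\g^\cc$.

A graded path in $X$ lifts to a graded path in $Z$, by adding $\g$ to its Lagrangian subspaces. Two lifts are related by an element of $G$ and a homotopy of zero area, so they have the same action. This defines an action function for $(\bar L_0,\bar L_1)$, and shows that this pair is monotone. Discs lift as well, with the same area and Maslov index.

Hamiltonians on $X$ extend to invariant Hamiltonians on $M$. By Theorem~\ref{thA} we may thus assume that $\bar L_0$ and $\bar L_1$ are transverse. Trivialize $Z$ over Darboux charts adapted to the intersection points. The equivariant coisotropic neighborhood theorem then gives models \eqref{eq:model} with $Q=G$ and $Z=0_G\times\cc^d$.

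Let $CF^*(X)$ be the Floer cochain group of $(\bar L_0,\bar L_1)$, with Floer operator $\bar d$ and with the zero Hamiltonian. Let $CF^*_a(X)$ be its part of action greater than $a$.

\subsection{The Kirwan map}
Consider triples $(\gamma,u,v)$ of the following kind. The path $\gamma\colon(-\infty,0]\to B$ is a negative gradient line of $\beta f$. The map $u$ solves \eqref{eq:family} on the left half-strip, with datum $(0,J_M)$ near the seam. The map $v$ is a holomorphic right half-strip in $(X;\bar L_0,\bar L_1)$. Along the seam, $(u(0,t),v(0,t))\in Z$.

Equivalently, we fold the quilt to a half-strip in $M\times X^-$. Its two free ends lie at the clean intersections $Z\cap(L_i\times\bar L_i)\cong L_i$. We achieve transversality by small Hamiltonian perturbations on a compact part of this half-strip.

\begin{lemma}\label{lem:Zdiscs}
A disc on $Z\subset M\times X^-$ has the area and the Maslov index of a disc on $L_0$. A strip at the $i$-th free end has the area of a disc on $L_i$.
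\end{lemma}
\begin{proof}
Contract the $X$-component of the disc to a point of $\bar L_0$. Lifting this homotopy along the boundary, we deform the $M$-component to a disc with boundary in an orbit contained in $L_0$. Along this orbit, $TZ$ and $T(L_0\times\bar L_0)$ are both constant in the trivialization given by the action. So the Maslov indices agree.

For the strip, lift the $X$-component to $Z$ so that it agrees with the $M$-component along the seam. The two halves join to a disc on $L_i$.
\end{proof}

In the same way, $v$ lifts to a map $\tilde v$ into $Z$ that agrees with $u$ along the seam. The union $u\#\tilde v$ is a strip in $(M;L_0,L_1)$ with the area of the quilt, and it carries a grading of the limit $y$ of $v$ to a grading of the limit $x$ of $u$. With these gradings, the energy is $\Acal_h(x)-\Acal(y)+O(\|h\|_{C^1})$.

Sliding the seam along $\tilde v$ deforms the quilt into this strip followed by a constant quilt. By additivity of the index, and Lemma~\ref{lem:cot} in the local model, the moduli space has dimension $\ind b+|x|-|y|$. By Lemma~\ref{lem:Zdiscs} the counting principle applies. We obtain a $T$-linear map
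\[
\kappa_E\colon CF^*_a(X)\to C^*_a(E),\qquad d\kappa_E=\kappa_E\bar d .
\]
Half-lines with one graft, at a variable distance from the endpoint, give a homotopy between $F^*\kappa_{E'}$ and $\kappa_E$.

\begin{proof}[Proof of Theorem~\ref{thC}(1)]
Use the data of Lemma~\ref{lem:window}, with the standard complex structure near the intersection points in $X$. The quilts that contribute to a window have energy $O(\epsilon)$. They stay in the local model, by the mean value inequality, applied in strip-like coordinates near the free ends.

In the model, the $\cc^d$-components of $u$ and $v$ join to a holomorphic strip on $(\rr^d,i\rr^d)$, which vanishes. The $T^*G$-component of $u$ is a half-strip with boundary on the zero section. By Lemma~\ref{lem:cot}, the quilts are the half flow lines in $E\times_GG=E$, and they are regular. Such a half-line is rigid exactly when it is constant at a local minimum. So on windows $\kappa_E$ is the direct sum, over the graded intersection points $y$, of the maps
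\[
\zz_2\,y\longrightarrow CM^{*-|y|}(E),\qquad y\longmapsto\text{the sum of the local minima},
\]
where $CM^*$ is the Morse cochain complex.

In particular $\kappa_E$ is injective. Since $\kappa_E\bar d^2=d^2\kappa_E=0$, we get $\bar d^2=0$. So the Floer cohomology of the quotient is defined even for minimal Maslov number two.

The sum of the minima represents $1\in H^0(E)$, and $EG_N$ is $N$-connected. Let $k_0$ be the least degree of a generator of $CF^*_a(X)$. Then the cone of $\kappa_{EG_N}$ has acyclic windows in degrees at most $k_0+N$. Only finitely many windows occur in each degree, so the cone itself is acyclic in this range. Therefore $HF^*_a(X)\to\Hcal_a$ is an isomorphism. Inverting $T$ gives $\kappa$.
\end{proof}

\subsection{The quantum Kirwan classes}
By Lemma~\ref{lem:Zdiscs}, the Lagrangian $Z\subset M\times X^-$ is monotone, and its minimal Maslov number is a multiple of that of $L_0$. Let $\Zcal(E)$ be the group $HF^*_{-\tau/2}(E)$ of the pair $(Z,Z)$, normalized as in Section~\ref{sec:self}. Put $\Zcal=\varprojlim_N\Zcal(EG_N)$.

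Represent $\theta\in H^*(X)$ by a generic Morse cocycle. Count half-lines $\gamma$ together with left half-strips over them, with all their boundary on $Z$, whose $X$-component at the point $(-1,\frac12)$ lies on the stable manifolds of this cocycle. This is the closed-open map in families. It gives $T$-linear maps
\[
\psi_E\colon H^*(X)[T]\to\Zcal(E),
\]
which commute with pullbacks for the same reason as $\kappa_E$.

\begin{lemma}\label{lem:psi}
The limit $\psi\colon H^*(X)[T]\to\Zcal$ is an isomorphism.
\end{lemma}
\begin{proof}
Modulo $T$, only solutions of small energy contribute. By Lemma~\ref{lem:cot} in a Weinstein neighborhood of $Z$, these are the half flow lines in $E\times_GZ$ that end over the stable manifolds. So $\psi_E$ reduces to the pullback $H^*(X)\to H^*(E\times_GZ)$. For $E=EG_N$ this is an isomorphism in degrees at most $N$. The complexes are free over $\zz_2[T]$ and bounded below, so the claim follows from the five lemma by induction on the degree.
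\end{proof}

Define
\[
\qk(c)=\psi^{-1}\big(c\cdot\psi(1)\big),\qquad c\in S .
\]
This does not involve $L_0$ or $L_1$. By Lemma~\ref{lem:window}, $\qk(c)$ reduces modulo $T$ to the image of $c$ in $H^*_G(Z)=H^*(X)$. All exponents of $T$ in the counts are Maslov indices of discs on $Z$. So the correction terms vanish in degrees less than the minimal Maslov number of $L_0$.

\begin{lemma}\label{lem:Phi}
There are pairings $\Phi_E\colon\Zcal(E)\otimes HF^*_a(X)\to HF^*_a(E)$ such that
\[
\Phi_E(c\cdot z,y)=c\cdot\Phi_E(z,y),\qquad\Phi_E(\psi_E(\theta),y)=\kappa_E(\theta*y).
\]
\end{lemma}
\begin{proof}
Count flow lines $\gamma\colon\rr\to B$ together with strips in $M\times X^-$ over them. The boundary $\{t=i\}$ lies on $L_i\times\bar L_i$ for $s<0$ and on $Z$ for $s>0$, and the two points $(0,i)$ are free ends. For $s\ll0$ the datum is that of the folded Kirwan quilt, and the limit records the output and the input $y$. For $s\gg0$ the datum is that of $\Zcal(E)$, and the limit is the input $z$.

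Capping off the end at $z$ with a half-disc gives a continuous Kirwan quilt. So the energy and the index are computed as before. The action of the output is at least the sum of the actions of the inputs, up to $O(\|h\|_{C^1})$. The bubbles are those of Lemma~\ref{lem:Zdiscs}, together with discs on $L_i\times\bar L_i$ and spheres. The counting principle therefore defines $\Phi_E$.

Constrain $\gamma(\ell)$ to lie on a cycle representing $c$, and let $\ell$ vary over $\rr$. The two ends of this family give the first identity.

For the second, glue the half-strip defining $\psi_E(\theta)$ to the end at $z$. The result is a disc with one ordinary end and two free ends, with the boundary conditions of the folded Kirwan quilt. It carries an interior point at which the $X$-component is constrained, and it is coupled to a half-line in $B$. A disc with three boundary punctures has no moduli. So a homotopy of perturbation data turns this count into the count defining $\kappa_E$, with the additional constraint.

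Now move the interior point to $s=-\infty$. There the equation is a product, and the constraint only involves the factor $X$. In the limit a strip in $X$ breaks off with the constraint, and these strips define $\theta*y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thC}(2) and (3)]
For every $E=EG_N$, Lemma~\ref{lem:Phi} gives
\[
c\cdot\kappa_E(y)=\Phi_E\big(c\cdot\psi_E(1),y\big)=\Phi_E\big(\psi_E(\qk(c)),y\big)=\kappa_E\big(\qk(c)*y\big)
\]
in $HF^*_a(E)$. Passing to the limit and inverting $T$ proves (2).

Set $T=1$. Then $\bHF^*_G$ becomes the finite-dimensional $S$-module $HF^*(X;\bar L_0,\bar L_1)$. As $S$ is commutative, this module splits as $U_0\oplus U_1$, where $I$ acts nilpotently on $U_0$ and $IU_1=U_1$. Its quotient by $I^j$ is $U_0$ for large $j$. By Theorem~\ref{thA}(3), $HF_G$ is the dual of $U_0$, which is the summand described in (3).
\end{proof}

\section{Examples}\label{sec:ex}

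We prove Theorem~\ref{thD}. In both cases $M$ is simply connected, so Assumption~\ref{ass} follows from monotonicity of $L$ and the bound on its minimal Maslov number.

\subsection{The projective unitary group}
Let $G=PU(n)$ act by left multiplication on the projectivization $M=\CP^{n^2-1}$ of the space of $n\times n$ matrices. The zero level of the moment map consists of the classes of unitary matrices. It is a single free orbit $L$, so $X$ is a point and $HF(X;\bar L,\bar L)=\zz_2$. Since $\pi_1(L)=\zz_n$ and $M$ has minimal Chern number $n^2$, the Lagrangian $L$ is monotone and its minimal Maslov number is a multiple of $2n$.

Iriyeh \cite[Corollary 22]{Iri} proved that $HF(M;L,L)=0$ over $\zz_2$ for odd $n\geq3$. For $n=3$ this is easy to check. The Floer cohomology is graded modulo $6$, and is a subquotient of $H^*(L)$, which lives in degrees $0,3,5,8$. So it vanishes in degrees $1$ and $4$ modulo $6$. The hyperplane class acts as an isomorphism of degree $2$, so it vanishes in all degrees.

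Thus $V[T^{-1}]=0$. By \eqref{eq:serre}, $HF^*(E)=0$ for every $E$. By Section~\ref{sec:comp}, every term of the direct system \eqref{eq:Caz} is zero, whatever the maps between them. This proves Theorem~\ref{thD}(1).

\begin{remark}
Here $\bHF^*_G=\zz_2[T^{\pm1}]$ by Theorem~\ref{thB}, and $I\,\bHF^*_G=\bHF^*_G$. So $\bHF_G$ can be nonzero when both $HF$ and $HF_G$ vanish. Since $H^G_*(L)=\zz_2$, the example also shows that the equivalence with equivariant Morse homology in \cite[Theorem~B]{Caz} does not hold in the monotone case, even when the spectral sequence of our Theorem~\ref{thB} degenerates.
\end{remark}

\subsection{A circle action}
Let $U(1)$ act on $M=\mathbb P(\cc^n\oplus\cc^n)$ by rotating the first summand, with the moment map normalized so that $Z=\{[z:w]:|z|=|w|\}$. The action on $Z$ is free, and $X=\CP^{n-1}\times\CP^{n-1}$. Let $L$ be the preimage of $\bar L=\RP^{n-1}\times\RP^{n-1}$.

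The Lagrangian $L'=U(1)\cdot S^{n-1}\subset\cc^n$ is monotone of minimal Maslov number $n$, and $L$ is the reduction of $L'\times L'$ by the diagonal circle. Since discs lift, $L$ is monotone and its minimal Maslov number is a multiple of $n$.

Write $S=\zz_2[\lambda]$, and let $h_1,h_2$ be the hyperplane classes of $X$. The circle bundle $Z\to X$ has Euler class $\pm(h_1-h_2)$. Since $\deg\lambda=2<n$, Theorem~\ref{thC}(2) gives $\qk(\lambda)=h_1+h_2$.

By Oh's computation \cite{Oh}, $HF^*(\RP^{n-1},\RP^{n-1})$ has rank one in each degree modulo $n$. The hyperplane class acts as an isomorphism of degree $2$. As $n$ is odd, it permutes the generators cyclically. By the K\"unneth formula, with $T=1$,
\[
HF^*(X;\bar L,\bar L)\cong\zz_2[h_1,h_2]/(h_1^n-1,\ h_2^n-1).
\]
This algebra is semisimple of dimension $n^2$. The summand on which $h_1+h_2$ is nilpotent is therefore isomorphic to the quotient by $h_1+h_2$, which has dimension $n$. Theorem~\ref{thC}(3) gives $\dim HF_G(M;L,L)=n$. This proves Theorem~\ref{thD}(2). \qed

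\end{document}
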